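\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rd}{rd}

\begin{document}

\title[Infinite class field towers ramified at one prime]
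{Infinite class field towers ramified at one prime:\\
polynomial degree and root discriminant at most $p+O(\log p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a Galois number field, ramified only at $p$ and $\infty$, that has an infinite $p$-class field tower, degree $p^{O(1)}$, and root discriminant at most $p+O(\log p)$. Every Galois field wildly ramified at $p$ has root discriminant at least $p$. The proof applies the Golod--Shafarevich inequality to a noncommutative deformation ring of a representation built from modular forms of level one. We also sharpen the theorem of Hajir, Maire and Ramakrishna from ``solvable'' to ``metabelian'', with explicit fields.
\end{abstract}

\maketitle

\section{Introduction}

Call a number field \emph{$p$-ramified} if it is unramified over $\Q$ outside $\{p,\infty\}$. Write $\rd(L)=|\operatorname{disc}L|^{1/[L:\Q]}$ for the root discriminant. It is constant along a class field tower.

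\subsection*{Previous results}
Schmithals \cite{Schm} and Schoof \cite{Scho} found $p$-ramified fields with infinite class field tower for particular primes $p$, for instance $\Q(\zeta_{877})$. Joshi and McLeman \cite{JM} found further such primes, and infinitely many under a conjecture of Hardy and Littlewood. Hoelscher \cite{Ho} stated sufficient conditions in terms of the class group of $\Q(\zeta_{p^m})$ and applied them to $p=2,3,5$. (A gap in that argument is pointed out in \cite{HMR1}.)

The best result I know of for general $p$ is due to Hajir, Maire and Ramakrishna \cite{HMR1}:
\begin{quote}
\emph{For every prime $p$ there is a solvable $p$-ramified number field with infinite $p$-class field tower.}
\end{quote}
Their field is not explicit, and they give no bound on its degree, root discriminant or derived length. It contains the Hilbert class field of $\Q(\zeta_p)$, so its degree is at least $p^{(1/4+o(1))p}$ by \cite[Theorem 4.20]{Wa}.

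\subsection*{New results}

\begin{mainthm}\label{A}
There is an absolute constant $C$ such that, for every prime $p$, there is a $p$-ramified Galois extension $L/\Q$ with infinite $p$-class field tower and
\[
[L:\Q]\le p^{C},\qquad \rd(L)\le p+C\log p .
\]
For $p>10^6$ one can arrange in addition that
\[
\rd(L)<p^{\,1+10462/(p-1)}<p+12000\log p,
\]
and that $L$ has an infinite unramified pro-$p$ extension in which all primes above $p$ split completely.
\end{mainthm}

If a Galois field is wildly ramified at $p$, the exponent of its different at each prime above $p$ is at least the ramification index, so its root discriminant is at least $p$. Thus, among Galois fields, the main term $p$ could be lowered only by tamely ramified fields.

For $p>10^6$ the fields of Theorem~\ref{A} are not solvable. The next theorem strengthens the solvability statement of \cite{HMR1}.

\begin{mainthm}\label{B}
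Let $q>2$ be a power of a prime $p$, and let $K=\Q(\zeta_q)$. Let $H$ be the Hilbert class field of $K$, and let $E$ be the maximal elementary abelian $p$-extension of $K$ unramified outside $p$. Suppose that
\begin{equation}\label{hyp}
[H:K]>\tfrac12(\varphi(q)+4)(\varphi(q)+6).
\end{equation}
Then $EH$ has an infinite $p$-class field tower, and $E$ has an infinite class field tower. If $p$ is regular, $E$ is the splitting field of $(1-x^p)^q-1$.

Condition \eqref{hyp} holds for all but finitely many prime powers $q$, including $81$, $125$, $128$ and all primes $q\ge53$. In particular, for every prime $p$ there is a \emph{metabelian} $p$-ramified field with infinite $p$-class field tower.
\end{mainthm}

``Metabelian'' cannot be replaced by ``abelian'': for regular $p$, every abelian $p$-ramified field has class number prime to $p$ \cite[Theorems 10.1 and 10.4]{Wa}. For the three primes considered in \cite{Ho}, the theorem shows that the splitting fields of
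\[
(1-x^2)^{128}-1,\qquad (1-x^3)^{81}-1,\qquad (1-x^5)^{125}-1
\]
have infinite class field towers.

The exponent $C$ given by the proof of Theorem~\ref{A} is very large. For half of all primes, and for the full class field tower, a small degree suffices.

\begin{mainthm}\label{C}
Let $p\equiv3\pmod 4$ be a prime such that $K=\Q(\sqrt{-p})$ has class number greater than $24$; this excludes only finitely many $p$. Let $E$ be the compositum of the first layers of the cyclotomic and anticyclotomic $\Z_p$-extensions of $K$. Then $E$ is a $p$-ramified Galois field of degree $2p^2$ with infinite class field tower.
\end{mainthm}

All three theorems are unconditional. They do not decide whether totally real examples (a question of \cite{HMR1}) or tamely ramified examples exist for all large $p$.

\subsection*{Method and credits}
For Theorem~\ref{A} we take a mod $p$ Galois representation $V$ of dimension independent of $p$, on which a decomposition group at $p$ spans only a small part of $\End V$. We deform $V$ over a noncommutative ring. The global deformation then has a larger exponential growth rate than its restriction to the decomposition group. So we can make the decomposition group finite, at a depth independent of $p$, while the global image stays infinite. A grading by Tate twists forces the remaining local representation to be crystalline with bounded weights, and Fontaine's ramification bound applies.

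Cutting a wildly ramified tower by local relations is an idea of Hajir, Maire and Ramakrishna \cite{HMR1,HMR2}. The obstruction argument is Mazur's \cite{Ma}; for noncommutative deformation rings see Laudal \cite{La} and Wang-Erickson \cite{WE}. Theorems~\ref{B} and~\ref{C} use the splitting of a principal prime in the Hilbert class field, as in \cite{Scho,Ho,HMR1}. The new point there is to cut each local group down to one that is already realized over $K$.

\section{The Golod--Shafarevich inequality}

Let $X$ be a finite set of letters, let $\cF=\F_p\langle\langle X\rangle\rangle$ be the ring of noncommutative power series, and let $\fm$ be its maximal ideal. Ideals of $\cF$ are always closed and two-sided.

Suppose each letter $x$ has a positive integer weight $w(x)$. The weight of a monomial is the sum of the weights of its letters. The weight $w(f)$ of a series is the least weight of a monomial occurring in it, with $w(0)=\infty$. Put $\cF_k=\{f:w(f)\ge k\}$. The following lemma is the weighted form of the Golod--Shafarevich--Vinberg theorem (see \cite{Er}). We recall its proof.

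\begin{lem}\label{GS}
Let $R$ be a family of elements of $\fm$. Suppose that for some $0<t<1$,
\[
1-\sum_{x\in X}t^{w(x)}+\sum_{r\in R}t^{w(r)}<0.
\]
Then $A=\cF/(R)$ is infinite.
\end{lem}

\begin{proof}
Let $A_k$ be the image of $\cF_k$ and put $d_k=\dim A/A_k$, so that $d_k=0$ for $k\le0$. Each $f\in\fm$ is uniquely of the form $\sum_x f_xx$. For $k\ge1$ consider
\[
\bigoplus_{r}A/A_{k-w(r)}\longrightarrow\bigoplus_xA/A_{k-w(x)}\longrightarrow A/A_k\longrightarrow\F_p\longrightarrow0,
\]
with maps $(u_r)\mapsto(\sum_ru_rr_x)_x$ and $(f_x)\mapsto\sum_xf_xx$. This sequence is exact. At the second term, this follows by comparing coefficients of the last letter: modulo $\cF_k$, every element of $(R)$ has the form $\sum_ru_rr+\sum_xv_xx$ with $v_x\in(R)$. Hence
\[
d_k-\sum_xd_{k-w(x)}+\sum_rd_{k-w(r)}\ge1.
\]
If $A$ were finite, the $d_k$ would be bounded. Multiplying by $t^k$ and summing would give
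\[
\Big(\sum_kd_kt^k\Big)\Big(1-\sum_xt^{w(x)}+\sum_rt^{w(r)}\Big)>0,
\]
a contradiction.
\end{proof}

\section{A representation with small local image}\label{sec:V}

In Sections \ref{sec:V}--\ref{sec:rd} we assume $p>10^6$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $\{p,\infty\}$. Put $G_p=\Gal(\overline\Q_p/\Q_p)$, and let $D\subset G$ be the image of $G_p$ for a fixed embedding. Let $\omega$ be the mod $p$ cyclotomic character. Let $\psi$ be a fundamental character of level two of the inertia group; it has order $p^2-1$, and $\psi^{p+1}=\omega$ on inertia. We give $\Q_p(1)$ Hodge--Tate weight $1$.

For $k\in\mathcal K=\{12,16,18,20,22,26\}$, let $T_k$ be a $G$-stable lattice in the $p$-adic representation attached to the normalized cusp form of level one and weight $k$. Let $\rho_k:G\to\GL_2(\F_p)$ be its reduction, so that $\det\rho_k=\omega^{k-1}$. We use the following known facts.

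\begin{enumerate}
\item[(M1)] The image of $\rho_k$ contains $\SL_2(\F_p)$. Indeed, the largest exceptional prime for these six forms is $657931$ (Serre and Swinnerton-Dyer \cite{SD}).
\item[(M2)] $T_k\otimes\Q_p$ is crystalline at $p$, with Hodge--Tate weights $0$ and $k-1$ \cite{Scholl}.
\item[(M3)] Over $\overline\F_p$, either $\rho_k|_D$ is reducible with inertial characters $1$ and $\omega^{k-1}$, or inertia acts as $\psi^{k-1}\oplus\psi^{p(k-1)}$ (Deligne and Fontaine; see \cite[Theorems 2.5 and 2.6]{Ed}).
\end{enumerate}

Put
\[
T=\bigotimes_{k\in\mathcal K}\Sym^2T_k,\qquad V=T/pT,\qquad \theta=\omega^{218},\qquad G'=\ker\theta .
\]
Write $\rho:G\to\GL_N(\F_p)$ for the action on $V$. Let $\nu$ be the order of $\theta$. We fix the constants
\[
N=3^6=729,\qquad a=\frac{N^2-1}2=265720,\qquad b=6^6=46656,\qquad n=48 .
\]
Note that $\nu\ge(p-1)/218>n$. Finally put $h^i_j=\dim H^i(G,\End V\otimes\theta^j)$, which is finite.

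\begin{prop}\label{V}
\begin{enumerate}
\item[(a)] $V$ is absolutely irreducible as a representation of $G'$.
\item[(b)] $h^1_j-h^2_j\ge a$ for every $j$.
\item[(c)] The span of $\rho(D)$ in $\End V$ has dimension at most $b$.
\item[(d)] $T\otimes\Q_p$ is crystalline with Hodge--Tate weights in $[0,216]$. The inertial characters of $V$ have the form $\psi^m$ with $0\le m\le216(p+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $G''\subset G'$ be the closed commutator subgroup of $G$, and let $\pi_k:G\to\PGL_2(\F_p)$ be the projectivization of $\rho_k$. By (M1), $\rho_k(G'')=\SL_2(\F_p)$.

Suppose that $\pi_k$ and $\pi_l$ have the same kernel on $G''$. The automorphism group of $\PSL_2(\F_p)$ is $\PGL_2(\F_p)$, so after conjugation they agree on $G''$. Since $G''$ is normal and $\PSL_2(\F_p)$ has trivial centralizer, they then agree on $G$. By (M3), the ratio of the two inertial characters of $\rho_k$ is, up to inversion, $\psi^{(p+\epsilon_k)(k-1)}$ with $\epsilon_k=\pm1$. Hence
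\[
(p+\epsilon_k)(k-1)\equiv\pm(p+\epsilon_l)(l-1)\pmod{p^2-1}.
\]
Both products lie strictly between $0$ and $(p^2-1)/2$, so they are equal. This gives $p\,|k-l|\le50$, so $k=l$.

Thus the six surjections $G''\to\PSL_2(\F_p)$ have distinct kernels. As $\PSL_2(\F_p)$ is simple and nonabelian, $G''$ maps onto $\PSL_2(\F_p)^6$. On this group $V$ is an external tensor product of absolutely irreducible representations.

(b) Complex conjugation has trace $1$ on each $\Sym^2\rho_k$, and $\theta$ is even. So it has trace $1$ on $\End V\otimes\theta^j$, and its $(-1)$-eigenspace there has dimension $a$. Tate's global Euler characteristic formula \cite[(8.7.4)]{NSW} gives $h^1_j-h^2_j=h^0_j+a$.

(c) We may extend scalars to $\overline\F_p$. In the first case of (M3), $\Sym^2\rho_k(D)$ consists of upper triangular $3\times3$ matrices. In the second case, $D$ permutes the two eigenlines of inertia, so $\Sym^2\rho_k(D)$ consists of diagonal and antidiagonal matrices. In both cases the span has dimension at most $6$. The span of $\rho(D)$ lies in the tensor product of these six spans.

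(d) This follows from (M2), (M3) and $2\sum_{k\in\mathcal K}(k-1)=216$.
\end{proof}

\section{A twisted noncommutative deformation}

For $1\le j\le\nu$, let $X_j$ be a set of $h^1_j$ letters. Choose cocycles $z_x$, for $x\in X_j$, that represent a basis of $H^1(G,\End V\otimes\theta^j)$. Put $X=\bigsqcup_jX_j$ and $\cF=\F_p\langle\langle X\rangle\rangle$.

Let $\Theta=\theta(G)\subset\F_p^\times$ act on $\cF$ by continuous algebra automorphisms, with $\delta(x)=\delta^jx$ for $x\in X_j$. We say that $f$ is \emph{homogeneous of degree} $j\in\Z/\nu$ if $\delta(f)=\delta^jf$ for all $\delta\in\Theta$. Every series is the sum of its $\nu$ homogeneous components.

If $A$ is the quotient of $\cF$ by a $\Theta$-stable ideal, then $G$ acts on $A$ through $\theta$. A \emph{cocycle over $A$} is a continuous map $c:G\to\GL_N(A)$ such that
\[
c(gg')=c(g)\cdot g(c(g')).
\]
Equivalently, $(c,\theta):G\to\GL_N(A)\rtimes\Theta$ is a continuous homomorphism. In particular $c|_{G'}$ is a homomorphism. The formula
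\[
c_0(g)=\Big(1+\sum_{x\in X}z_x(g)\,x\Big)\rho(g)
\]
defines a cocycle over $\cF/\fm^2$.

\begin{lem}\label{pres}
For $1\le j\le\nu$ there are sets $R_j\subset\fm^2$ of homogeneous elements of degree $j$, with $|R_j|\le h^2_j$, such that $c_0$ lifts to a cocycle $c$ over $A=\cF/(R)$, where $R=\bigcup_jR_j$.
\end{lem}

\begin{proof}
Consider pairs $(\fa,c)$, where $\fa\subset\fm^2$ is a $\Theta$-stable ideal and $c$ is a cocycle over $\cF/\fa$ lifting $c_0$. Put $(\fa',c')\le(\fa,c)$ if $\fa'\subset\fa$ and $c'$ lifts $c$. For a chain of such pairs, compactness gives $\cF/\bigcap\fa_i=\varprojlim\cF/\fa_i$, so the chain has a lower bound. By Zorn's lemma there is a minimal pair $(\fa,c)$.

Let $\fb$ be the closure of $\fm\fa+\fa\fm$, and put $I=\fa/\fb$. Choose a continuous map $\tilde c:G\to\GL_N(\cF/\fb)$ lifting $c$. Then
\[
\beta(g,g')=\tilde c(g)\,g(\tilde c(g'))\,\tilde c(gg')^{-1}-1
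\]
is a continuous $2$-cocycle with values in $\End V\otimes I$. A continuous $\Theta$-equivariant linear map $\phi:I\to\F_p(\theta^j)$ gives a class $[\phi\circ\beta]\in H^2(G,\End V\otimes\theta^j)$, which depends linearly on $\phi$.

The preimage of $\ker\phi$ in $\fa$ is a $\Theta$-stable ideal $\fa_\phi$. If $[\phi\circ\beta]=0$, then correcting $\tilde c$ by a $1$-cochain lifts $c$ to a cocycle over $\cF/\fa_\phi$. By minimality $\fa_\phi=\fa$, that is, $\phi=0$. So the degree $j$ part of $I$ has dimension at most $h^2_j$.

Lift a basis of this part to a set $R_j\subset\fa$ of homogeneous elements. Then $\fa=(R)+\fb$. By induction $\fa\subset(R)+\fm^k$ for all $k$, so $\fa=(R)$.
\end{proof}

Fix such $A$ and $c$.

\begin{lem}\label{dense}
The $\F_p$-span of $c(G')$ is dense in $\Mat_N(A)$. Consequently, if $A'$ is an infinite quotient of $A$ by a closed ideal, then the image of $G'$ in $\GL_N(A')$ is infinite.
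\end{lem}

\begin{proof}
The span is a subalgebra. Products of $k$ elements of $\Mat_N(\fm/\fm^2)$ span $\Mat_N(\fm^k/\fm^{k+1})$. So it is enough to show that the span $B$ of $c_0(G')$ is all of $\Mat_N(\cF/\fm^2)$.

By Proposition~\ref{V}(a) and Burnside's theorem, $B$ maps onto $\Mat_N(\F_p)$. Therefore $B\cap\Mat_N(\fm/\fm^2)$ is a bimodule over $\Mat_N(\F_p)$. It equals $\Mat_N(U)$ for some subspace $U\subset\fm/\fm^2$.

Suppose that a nonzero linear form $\phi$ on $\fm/\fm^2$ vanishes on $U$. Map $\cF/\fm^2$ to $\F_p[\varepsilon]/(\varepsilon^2)$ by $x\mapsto\phi(x)\varepsilon$. The image of $B$ is then the graph of a derivation of $\Mat_N(\F_p)$. Every such derivation is inner, so $\sum_x\phi(x)z_x$ is a coboundary on $G'$.

However, $G/G'$ is cyclic of order $\nu$ dividing $p-1$, so restriction gives an isomorphism
\[
\bigoplus_{j=1}^\nu H^1(G,\End V\otimes\theta^j)\cong H^1(G',\End V).
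\]
Thus the classes of the $z_x$ are linearly independent on $G'$, a contradiction. Hence $U=\fm/\fm^2$.
\end{proof}

We have no upper bound for $h^1_j$ that is independent of $p$. The next lemma gets around this by giving large weight to the surplus letters.

\begin{lem}\label{weights}
One can assign a weight $w(x)\in\{j,j+\nu\}$ to each $x\in X_j$, and make an invertible linear change in each $R_j$, so that:
\begin{enumerate}
\item[(a)] $\sum_{x\in X}t^{w(x)}-\sum_{r\in R}t^{w(r)}\ge at$ for all $0<t<1$;
\item[(b)] some letter has weight $1$;
\item[(c)] $\dim\cF/\cF_n\le C_0$, where $C_0$ does not depend on $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $j=1,\dots,\nu$ in turn. Let $m_j$ be the number of monomials of weight exactly $j$ in the letters of $X_1\cup\dots\cup X_{j-1}$.

A monomial occurring in an element of $R_j$ has length at least $2$. Whatever the remaining choices, its weight is congruent to $j$ modulo $\nu$. So either its weight is at least $j+\nu$, or it is one of these $m_j$ monomials. After Gaussian elimination, all but $s_j=\min(m_j,|R_j|)$ elements of $R_j$ have weight at least $j+\nu$. The other $s_j$ have weight at least $j$.

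By Proposition~\ref{V}(b), $|X_j|\ge a+|R_j|$. Give weight $j$ to $a+s_j$ letters of $X_j$. Give weight $j+\nu$ to the others; there are at least $|R_j|-s_j$ of them. Then
\[
\sum_{x\in X_j}t^{w(x)}-\sum_{r\in R_j}t^{w(r)}\ge at^j.
\]
This proves (a), and (b) holds because $a>0$.

For $j<n$ there are at most $a+m_j$ letters of weight $j$, since $n<\nu$. The number $m_j$ is determined by the numbers of letters of weights $1,\dots,j-1$. By induction, all these numbers are bounded in terms of $a$ and $n$ alone. This proves (c).
\end{proof}

Fix these weights, and let $A_k$ be the image of $\cF_k$ in $A$. For $k\ge1$ define a finite $G$-module
\[
M_k=(A/A_k)^N,\qquad g*v=c(g)\,g(v).
\]
The weight of a monomial is congruent to its degree modulo $\nu$, so $G$ acts on $A_i/A_{i+1}$ by $\theta^i$. Also $\fm A_i\subset A_{i+1}$. Hence $M_1=V$, and there are exact sequences of $G$-modules
\begin{equation}\label{filt}
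0\longrightarrow(V\otimes\theta^k)^{\oplus e_k}\longrightarrow M_{k+1}\longrightarrow M_k\longrightarrow0,\qquad e_k=\dim A_k/A_{k+1}.
\end{equation}

\emph{Let $L$ be the fixed field of the kernel of the action of $G$ on $M_n$.} It is Galois over $\Q$ and $p$-ramified. By Lemma~\ref{weights}(c),
\begin{equation}\label{degree}
[L:\Q]\le|\GL(M_n)|\le p^{(NC_0)^2}.
\end{equation}
We have $e_1>0$, by Lemma~\ref{weights}(b) and because $R\subset\fm^2$. So both $V$ and $V\otimes\theta$ are subquotients of $M_n$. Therefore the subgroup of $G$ fixing $L$ is
\begin{equation}\label{kernel}
\{g\in G':\ c(g)\equiv1\bmod A_n\}.
\end{equation}

\section{The $p$-class field tower of $L$ is infinite}

Put $\lambda=3b+1=139969$. We first bound the growth of the local image, using a crude form of the Schreier formula for free algebras \cite{Le}.

\begin{lem}\label{local}
For every $k\ge1$, the span of the image of $D$ in $\End M_k$ has dimension less than $\lambda^k/3$.
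\end{lem}

\begin{proof}
The absolute Galois group of a degree $d$ extension of $\Q_p$ is topologically generated by $d+2$ elements \cite[(7.4.1)]{NSW}. So $D$ has three topological generators. Let the free algebra $\Lambda=\F_p\langle Y_1,Y_2,Y_3\rangle$ act on finite $\F_p[D]$-modules through these generators. On any such module, the image of $\Lambda$ is the span of the image of $D$.

We claim that a left ideal $J\subset\Lambda$ of finite codimension $m$ is generated by $3m+1$ elements. Choose a complement $U$ to $J$, with basis $u_1,\dots,u_m$, and let $\pi:\Lambda\to U$ be the projection. Let $J'\subset J$ be the left ideal generated by $1-\pi(1)$ and the elements $Y_iu_l-\pi(Y_iu_l)$. The space $U+J'$ contains $1$ and is stable under left multiplication by each $Y_i$. So $U+J'=\Lambda$, and $J'=J$.

Now let $\fn$ be a two-sided ideal of codimension at most $b$. By the claim, $\dim J/\fn J\le b(3m+1)$. So the codimension $m'$ of $\fn J$ satisfies
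\[
3m'+1\le\lambda(3m+1).
\]
Let $\fn_i\subset\Lambda$ be the annihilator of $V\otimes\theta^i$. It has codimension at most $b$ by Proposition~\ref{V}(c). Starting from $J=\Lambda$, we find that $\fn_{k-1}\cdots\fn_1\fn_0$ has codimension at most $(\lambda^k-1)/3$. By \eqref{filt}, this product annihilates $M_k$.
\end{proof}

\begin{prop}\label{tower}
The field $L$ has an infinite unramified pro-$p$ extension in which all primes above $p$ split completely.
\end{prop}

\begin{proof}
For $k\ge1$ put
\[
D_k=\{g\in D\cap G':\ c(g)\equiv1\bmod A_k\}.
\]
The group $D_k/D_{k+1}$ embeds in the additive group $\Mat_N(A_k/A_{k+1})$, so it is an elementary abelian $p$-group. It acts faithfully on $M_{k+1}$, so its order is at most the cardinality of the span of $D$ in $\End M_{k+1}$. By Lemma~\ref{local}, its rank is less than $\lambda^{k+1}/3$.

For each $k\ge n$, choose elements $g\in D_k$ representing a basis of $D_k/D_{k+1}$. For each chosen $g$, lift the $N^2$ entries of $c(g)-1$ to $\cF_k$, and split each lift into its $\nu$ homogeneous components. For $0\le i<\nu$, the component of degree $k+i$ has weight at least $k+i$. Let $R'$ be the family of all these components. For $0<t<1/\lambda$ we get
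\[
\sum_{r\in R'}t^{w(r)}\le\frac{N^2}{1-t}\sum_{k\ge n}\frac{\lambda^{k+1}t^k}{3}
=\frac{N^2\lambda}{3(1-t)(1-\lambda t)}\,(\lambda t)^{n}.
\]
Take $t=1/250000$. Then $\lambda t<0.56$, and the fraction on the right is less than $6\cdot10^{10}$. Since $0.56^4<0.1$ and $n=48$, we have $(\lambda t)^n<10^{-12}$. So the sum is less than $0.06$. On the other hand $at=1.06288$. By Lemma~\ref{weights}(a),
\[
1-\sum_{x\in X}t^{w(x)}+\sum_{r\in R}t^{w(r)}+\sum_{r\in R'}t^{w(r)}<1-1.06288+0.06<0 .
\]
By Lemma~\ref{GS}, the ring $A'=\cF/(R,R')$ is infinite.

The ideal $(R,R')$ is $\Theta$-stable, so $c$ induces a cocycle $c'$ over $A'$. Let $\Omega$ be the Galois extension of $\Q$ cut out by
\[
(c',\theta):G\longrightarrow\GL_N(A')\rtimes\Theta .
\]
It is infinite by Lemma~\ref{dense}. Let $A'_k$ be the image of $\cF_k$ in $A'$. Since $R'\subset\cF_n$, we have $A'/A'_n=A/A_n$. By \eqref{kernel}, $L\subset\Omega$, and $\Gal(\Omega/L)$ embeds in the pro-$p$ group $1+\Mat_N(A'_n)$.

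The decomposition group of $\Omega/L$ at our fixed prime above $p$ is $c'(D_n)$. Every chosen element $g$ satisfies $c'(g)=1$. For each $k\ge n$, the chosen elements generate $D_n$ modulo $D_k$. Hence $c'(D_n)\subset1+\Mat_N(A'_k)$ for all $k$. As $\bigcap_kA'_k=0$, we get $c'(D_n)=1$.

Since $\Omega$ and $L$ are Galois over $\Q$, every prime of $L$ above $p$ splits completely in $\Omega$. No other finite prime ramifies, by the definition of $G$. No infinite place ramifies in $\Omega/L$, because $p$ is odd.
\end{proof}

\section{The root discriminant of $L$}\label{sec:rd}

We use two results from $p$-adic Hodge theory.

\begin{enumerate}
\item[(H1)] (Bloch and Kato \cite[Corollary 3.8.4]{BK}.) Let $W$ be a crystalline representation of $G_p$. The subspace $H^1_f(G_p,W)\subset H^1(G_p,W)$ of crystalline extension classes has dimension equal to $\dim H^0(G_p,W)$ plus the number of positive Hodge--Tate weights of $W$, counted with multiplicity.
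\item[(H2)] (Fontaine \cite{F2} and Abrashkin \cite{Ab}, together with \cite[Proposition 1.3]{F1}; see also \cite[\S1]{Hat}.) Let $Z$ be a stable lattice in a crystalline representation of $G_p$ with Hodge--Tate weights in $[0,r]$, where $0<r<p-1$. Then the different of the extension of $\Q_p$ cut out by $Z/pZ$ has valuation less than $1+r/(p-1)$, where $p$ has valuation $1$.
\end{enumerate}

\begin{lem}\label{cris}
For $1\le k\le n$ there is a stable lattice $Z_k$ in a crystalline representation of $G_p$, with Hodge--Tate weights in $[0,218k-2]$, such that $Z_k/pZ_k\cong M_k$ as $G_p$-modules.
\end{lem}

\begin{proof}
Take $Z_1=T$. Suppose that $Z_k$ has been constructed and $k<n$. Put
\[
Y=T(218k)^{\oplus e_k},\qquad W=\Hom_{\Z_p}(Z_k,Y).
\]
The Hodge--Tate weights of $Y$ lie in $[218k,\,218k+216]$. The extension \eqref{filt} defines a class in $H^1(G_p,W/pW)$.

By local duality, $H^2(G_p,W/pW)$ is dual to $\Hom_{G_p}(Y/pY,M_k\otimes\omega)$. By Proposition~\ref{V}(d) and \eqref{filt}, the inertial characters of these two modules have the form $\psi^m$, where
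\begin{align*}
0\le m&\le(218k-1)(p+1)&&\text{for }M_k\otimes\omega,\\
218k(p+1)\le m&\le(218k+216)(p+1)&&\text{for }Y/pY.
\end{align*}
The two ranges are disjoint and lie in $[0,p^2-1)$. So the modules have no inertial character in common, and $H^2(G_p,W/pW)=0$.

The finitely generated $\Z_p$-module $H^2(G_p,W)$ therefore vanishes, by Nakayama's lemma. So $H^1(G_p,W)\to H^1(G_p,W/pW)$ is surjective, and \eqref{filt} lifts to an extension
\[
0\longrightarrow Y\longrightarrow Z_{k+1}\longrightarrow Z_k\longrightarrow0 .
\]
The representation $W'=W\otimes\Q_p$ is crystalline, and all its Hodge--Tate weights are at least $2$. By (H1), the local Euler characteristic formula and the vanishing of $H^2$,
\[
\dim H^1_f(G_p,W')=\dim H^0(G_p,W')+\dim W'=\dim H^1(G_p,W').
\]
Hence $Z_{k+1}\otimes\Q_p$ is crystalline. Its weights lie in $[0,218(k+1)-2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
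Let $p>10^6$. The field $L$ is Galois and $p$-ramified, and it is cut out by $M_n$. Apply (H2) to $Z_n$, with $r=218\cdot48-2=10462$. This gives
\[
\rd(L)<p^{1+10462/(p-1)}=pe^{y},\qquad y=\frac{10462\log p}{p-1}<0.15 .
\]
Since $e^y<1+1.08y$ in this range, $\rd(L)<p+12000\log p$. The remaining assertions are \eqref{degree} and Proposition~\ref{tower}.

For each of the finitely many primes $p<10^6$, take a field $EH$ from Theorem~\ref{B}, whose proof below is independent of Theorem~\ref{A}. Then enlarge $C$ to cover these fields.
\end{proof}

\section{Metabelian fields}

In this section $p$ is any prime.

\begin{prop}\label{crit}
Let $K$ be a totally imaginary field of degree $2r$ with a single prime $\fp$ above $p$, and assume that $\fp$ is principal. Let $H$ be the Hilbert class field of $K$, and assume that
\[
h=[H:K]>2(r+2)(r+3).
\]
Let $E/K$ be a finite Galois extension whose completion $E_\fp/K_\fp$ at a prime above $\fp$ is totally ramified with group $(\Z/p)^{r+1}$. Then $EH$ has an infinite $p$-class field tower, and $E$ has an infinite class field tower.
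\end{prop}

\begin{proof}
The principal prime $\fp$ splits completely in $H$. So $H$ has $h$ primes $v$ above $p$, each with $H_v=K_\fp$, and it has $hr$ complex places. Put $\delta=1$ if $\mu_p\subset K_\fp$, and $\delta=0$ otherwise.

Let $P$ be the Galois group of the maximal pro-$p$ extension of $H$ unramified outside $p$, and let $d$ be its minimal number of generators. By the global Euler characteristic formula, $P$ has a presentation with $d$ generators and at most $d-1-hr$ relators, all in the Frattini subgroup (see \cite[(8.7.4) and Chapter X, \S7]{NSW}).

By class field theory, $P^{\rm ab}$ contains the quotient of the pro-$p$ completion of $\prod_{v\mid p}\mathcal O_{H_v}^\times$ by the closure of the global units. The local units have $p$-rank $h(2r+\delta)$, and the global units have $p$-rank at most $hr$. Therefore
\begin{equation}\label{d}
d\ge h(r+\delta).
\end{equation}

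For $v\mid p$, let $P_v$ be the Galois group of the maximal pro-$p$ extension of $H_v$. It has $2r+1+\delta$ generators. Let $E'$ be the compositum of $E_\fp$ with the unramified $\Z_p$-extension of $K_\fp$. Then $P_v$ maps onto
\[
Q=\Gal(E'/K_\fp)\cong\Z_p\times(\Z/p)^{r+1}.
\]
Choose generators of $P_v$ consisting of lifts $y_0,y_1,\dots,y_{r+1}$ of the standard generators of $Q$, together with $r-1+\delta$ elements of $\ker(P_v\to Q)$. This kernel is normally generated by those $r-1+\delta$ elements, the commutators $[y_i,y_j]$ with $i<j$, and $y_1^p,\dots,y_{r+1}^p$. The commutators and powers number
\[
\binom{r+2}2+r+1=\binom{r+3}2-1 .
\]

Let $\overline P$ be the quotient of $P$ by the closed normal subgroup generated by the images of these $h$ kernels. Identify the completed group algebra of the free pro-$p$ group of rank $d$ with $\F_p\langle\langle x_1,\dots,x_d\rangle\rangle$, and give every letter weight $1$. Then $\F_p[[\overline P]]$ is defined by the relations $s-1$, where $s$ runs over the relators. Each relation has weight at least $1$, and weight at least $2$ if $s$ lies in the Frattini subgroup. So the expression in Lemma~\ref{GS} is at most
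\[
1-dt+(d-1-hr)t^2+h(r-1+\delta)t+h\Big(\binom{r+3}2-1\Big)t^2 .
\]
This decreases with $d$ for $0<t<1$. By \eqref{d} it is at most
\[
1-ht+h\binom{r+3}2t^2 .
\]
At $t=1/((r+2)(r+3))$ the last expression equals $1-h/(2(r+2)(r+3))$, which is negative. Hence $\overline P$ is infinite.

Let $\Omega/H$ be the extension with group $\overline P$. It is unramified outside $p$. Its completions above $p$ lie in $E'$, which is unramified over $E_\fp$. So $\Omega E/EH$ is an infinite unramified pro-$p$ extension. Finally, $EH$ lies in the Hilbert class field of $E$, so the class field tower of $E$ is infinite too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Here $r=\varphi(q)/2$ and $\fp=(1-\zeta_q)$, and \eqref{hyp} is the inequality of Proposition~\ref{crit}. We check the hypothesis on $E_\fp$.

Let $G_{K,p}$ be the Galois group of the maximal extension of $K$ unramified outside $p$. Consider the restriction maps
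\[
H^1(G_{K,p},\Z/p)\to H^1(K_\fp,\Z/p),\qquad H^1(G_{K,p},\mu_p)\to H^1(K_\fp,\mu_p).
\]
Since $K$ has no real places, Poitou--Tate duality says that their images are exact annihilators of each other. As $\mu_p\subset K$, the two images have the same dimension, and each target has dimension $2r+2$. So both images have dimension $r+1$.

The second image contains the class of the uniformizer $1-\zeta_q$. Hence the first image contains no nontrivial unramified character. The first image is the character group of $\Gal(E_\fp/K_\fp)$. So $E_\fp/K_\fp$ is totally ramified with group $(\Z/p)^{r+1}$, and Proposition~\ref{crit} applies. The field $EH$ is $p$-ramified, Galois over $\Q$ and abelian over $K$, so it is metabelian.

Suppose that $p$ is regular (we count $2$ as regular). Then $p$ does not divide the class number of $K$ \cite[Theorem 10.4]{Wa}. By Kummer theory, $E$ is generated over $K$ by the $p$-th roots of the units of $\mathcal O_K[1/p]$. The cyclotomic units have index prime to $p$ in $\mathcal O_K^\times$ \cite[Theorem 8.2 and Corollary 4.13]{Wa}. Also $-\zeta_q=(1-\zeta_q)/(1-\zeta_q^{-1})$. It follows that
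\[
E=K\big((1-\zeta_q^i)^{1/p}:\ 0<i<q\big),
\]
which is the splitting field of $(1-x^p)^q-1$.

It remains to verify \eqref{hyp} in the stated cases. The relative class number $h^-_q$ satisfies $\log h_q^-\sim\frac14\varphi(q)\log q$ as $q\to\infty$ \cite[Theorem 4.20]{Wa}. So \eqref{hyp} holds for all large $q$. The tables in \cite{Wa} give
\[
h^-_{53}=4889,\quad h^-_{81}=2593,\quad h^-_{125}=2801\cdot20602801,\quad h^-_{128}=359057,
\]
and $h^-_q\ge41241$ for primes $59\le q<200$. All these values satisfy \eqref{hyp}. For primes $q>200$, the estimate of Masley and Montgomery \cite{MM} gives
\[
h_q^->2q^{-6}\big(q/4\pi^2\big)^{(q-1)/4}>q^2,
\]
which again implies \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $r=1$, $\fp=(\sqrt{-p})$ and $2(r+2)(r+3)=24$. The extension $E/K$ is unramified outside $\fp$ with group $(\Z/p)^2$, and $E$ is Galois over $\Q$. By Dirichlet's class number formula, the class number of $K$ is less than $p$. So $E/K$ has no nontrivial unramified subextension, and it is totally ramified at $\fp$. Now apply Proposition~\ref{crit}. Only finitely many $p$ are excluded, because the class number of $\Q(\sqrt{-p})$ tends to infinity by Heilbronn's theorem.
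\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} V. Abrashkin, \emph{Ramification in \'etale cohomology}, Invent. Math. 101 (1990).

\bibitem{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, in The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).

\bibitem{Er} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. 22 (2012); arXiv:1206.0490.

\bibitem{F1} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).

\bibitem{F2} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}, in Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993.

\bibitem{HMR1} F. Hajir, C. Maire and R. Ramakrishna, \emph{Infinite class field towers of number fields of prime power discriminant}, Adv. Math. 373 (2020); arXiv:1904.07062.

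\bibitem{HMR2} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'ebec 45 (2021); arXiv:1901.04354.

\bibitem{Hat} S. Hattori, \emph{On a ramification bound of torsion semi-stable representations over a local field}, J. Number Theory 129 (2009); arXiv:0801.2149.

\bibitem{Ho} J. L. Hoelscher, \emph{Infinite class field towers}, arXiv:0802.3461.

\bibitem{JM} K. Joshi and C. McLeman, \emph{Infinite Hilbert class field towers from Galois representations}, arXiv:1005.3003.

\bibitem{La} O. A. Laudal, \emph{Noncommutative deformations of modules}, Homology Homotopy Appl. 4 (2002).

\bibitem{Le} J. Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem{MM} J. M. Masley and H. L. Montgomery, \emph{Cyclotomic fields with unique factorization}, J. Reine Angew. Math. 286/287 (1976).

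\bibitem{Ma} B. Mazur, \emph{Deforming Galois representations}, in Galois Groups over $\Q$, Springer, 1989.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{Schm} B. Schmithals, \emph{Konstruktion imagin\"arquadratischer K\"orper mit unendlichem Klassenk\"orperturm}, Arch. Math. 34 (1980).

\bibitem{Scholl} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).

\bibitem{Scho} R. Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. 372 (1986).

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, in Lecture Notes in Math. 350, Springer, 1973.

\bibitem{WE} C. Wang-Erickson, \emph{Presentations of non-commutative deformation rings via $A_\infty$-algebras and applications to deformations of Galois representations and pseudorepresentations}, arXiv:1809.02484.

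\bibitem{Wa} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
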